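\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bF{{\mathbb F}}
\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cK{{\mathcal K}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fu{{\mathfrak u}}
\newcommand\fz{{\mathfrak z}}
\newcommand\wh{\widehat}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{sp}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ind}{Ind}
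\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{The scope of chain-center duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chain group $C(G)$ of a locally compact group $G$ is the universal group grading its irreducible unitary representations compatibly with contragredients and with weak containment in tensor products. Chirvasitu asked whether central characters always identify $C(G)$ with $\wh{Z(G)}$, as M\"uger proved for compact groups.

We show that they do not, even for connected solvable Lie groups, countable nilpotent groups, or groups with an abelian subgroup of index two. For every locally compact group, however, $C(G)$ is a topological group whose largest Hausdorff quotient is $\wh{Z(G)}$. We determine exactly which countable discrete groups and which compact-by-abelian groups satisfy the duality. We also prove it for second-countable Lie groups whose inner automorphisms form a closed group, among them all finitely generated discrete groups, and for all linear algebraic groups over local fields.
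\end{abstract}

\tableofcontents

\section*{Introduction}

A theorem of M\"uger \cite{mug}, conjectured by Baumg\"artel and Lled\'o \cite{bl}, recovers the center of a compact group from its fusion rules: the grading of the irreducible representations by central characters is the universal one. Chirvasitu \cite{chi} carried the problem over to locally compact groups, with weak containment `$\preceq$' in place of containment.

\begin{definition}[\cite{chi}]
The {\it chain group} $C(G)$ of a locally compact group $G$ has generators $[\rho]$, $\rho\in\wh G$, and relations
\begin{enumerate}[(a)]
\item $[\rho]=[\rho'][\rho'']$ whenever $\rho\preceq\rho'\otimes\rho''$;
\item $[\rho^*]=[\rho]^{-1}$, where $\rho^*$ is the contragredient of $\rho$.
\end{enumerate}
It carries the quotient of the Fell topology under the surjection $\wh G\to C(G)$. Taking central characters gives a continuous surjective morphism
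\[
\can:C(G)\to\wh{Z(G)},
\]
and $G$ is {\it cc-dual} if this is an isomorphism of topological groups.
\end{definition}

The main theorem of \cite{chi} asserts cc-duality for four classes: compact-by-abelian groups (those with a closed abelian normal subgroup and compact quotient), connected nilpotent groups, countable icc groups, and connected semisimple Lie groups. An algebraic analogue for solvable and semisimple Lie algebras followed in \cite{chi2}. Two general problems were left open in \cite[Question 0.2 and Remark 2.1]{chi}.

\begin{question}
Is $\can$ an isomorphism for every locally compact $G$? Is $C(G)$ always a topological group?
\end{question}

We answer both. With no hypothesis on $G$, the center can be recovered from the chain group.

\begin{theorem}\label{th:main}
For every locally compact group $G$, the topology of $C(G)$ is the pullback through $\can$ of that of $\wh{Z(G)}$. Hence $C(G)$ is a topological group, and $\can$ induces an isomorphism of topological groups
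\[
C(G)/\overline{\{1\}}\cong\wh{Z(G)}.
\]
In particular $G$ is cc-dual if and only if $\can$ is injective, if and only if $C(G)$ is Hausdorff.
\end{theorem}

The closure cannot be dropped.

\begin{theorem}
Each of the following classes contains a second-countable group that is not cc-dual:
\begin{enumerate}[(a)]
\item groups with an open abelian subgroup of index two: Example \ref{ex:two};
\item compactly generated, totally disconnected metabelian groups: Example \ref{ex:padic};
\item countable discrete two-step nilpotent groups: Example \ref{ex:nil};
\item connected, simply connected metabelian Lie groups: Example \ref{ex:conn}.
\end{enumerate}
\end{theorem}

Item (a) shows that the compact-by-abelian case of the main theorem of \cite{chi} is incorrect as stated. The next result corrects that case. It also contains the icc and semisimple cases and that of nilpotent Lie groups.

\begin{theorem}
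Let $G$ be a locally compact group.
\begin{enumerate}[(a)]
\item If $G$ is a second-countable Lie group, possibly disconnected or discrete, and $\Inn(G)$ is closed in $\Aut(G)$, then $G$ is cc-dual: Theorem \ref{th:lie}.
\item If $G$ is the group of points of a linear algebraic group over a local field of any characteristic, then $G$ is cc-dual: Theorem \ref{th:alg}.
\item If $G$ is countable and discrete, it is cc-dual if and only if for some $n\ge1$ the conjugation module $\bC[G^n]$ is faithful over $\bC[G/Z(G)]$: Theorem \ref{th:disc}.
\item If $A$ is a maximal abelian normal subgroup and $G/A$ is compact, then $C(G)\cong\wh A/[\wh A,G]$, and $G$ is cc-dual if and only if $[\wh A,G]$ is closed: Theorem \ref{th:cba}.
\end{enumerate}
\end{theorem}

Parts (a) and (b) use no knowledge of the unitary dual. They follow from two general facts: the conjugation representation has trivial degree in $C(G)$ (Theorem \ref{th:conj}), and the trivial chain class obeys a zero-one law (Proposition \ref{pr:01}).

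We do not have a structural description of all cc-dual groups, even among connected Lie groups. For the latter we show that any failure is already visible on one-dimensional representations (Proposition \ref{pr:char}).

\section{Preliminaries}

Representations are unitary, $\lambda_G$ is the left regular representation, and `$\sim$' is weak equivalence. The {\it support} $\supp\pi\subseteq\wh G$ consists of the irreducibles weakly contained in $\pi$. We use the following freely (see \cite[Appendices E and F]{bdv} and \cite{dix}).
\begin{itemize}
\item Every representation is weakly equivalent to the sum of the members of its support.
\item Tensor products, restriction and induction preserve weak containment and are Fell-continuous.
\item A group element acting as a scalar in $\pi$ acts as the same scalar in every $\sigma\preceq\pi$.
\item $\pi\otimes\Ind_H^G\sigma\cong\Ind_H^G(\pi|_H\otimes\sigma)$. In particular $\pi\otimes\lambda_G$ is a multiple of $\lambda_G$ ({\it absorption}).
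\end{itemize}

Throughout we write
\[
Z:=Z(G),\qquad T:=\{\rho\in\wh G\ |\ [\rho]=1\}\subseteq\wh{G/Z}.
\]
The group $C(G)$ is abelian, and $T$ contains the trivial representation. Thus $\rho\preceq\rho'$ implies $[\rho]=[\rho']$, and we may regard chain classes as subsets of the primitive ideal space $\Prim(G)$ of $C^*(G)$.

For the rest of this section groups are second-countable and Hilbert spaces separable. Then $\Prim(G)$ is a second-countable $T_0$ space whose Borel structure is standard \cite{eff1}. A representation $\pi$ has a unique projection-valued measure $E_\pi$ on $\Prim(G)$ whose value on the open set attached to an ideal $I$ is the projection onto $\overline{\pi(I)H_\pi}$ \cite{gl,eff1}. That projection is the strong limit of $\pi(e_n)$ for an approximate unit $(e_n)$ of $I$. Passing from open sets to Borel sets, one obtains:
\begin{itemize}
\item $E_\pi$ vanishes off the support of $\pi$ and takes values in the center of $\pi(G)''$. An intertwiner $\pi\to\sigma$ also intertwines $E_\pi$ and $E_\sigma$.
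\item If $\pi$ is a factor representation then $E_\pi$ is a point mass. If $\pi$ is irreducible, the point is $\ker\pi$.
\item If $\pi=\int^\oplus\pi_x$ then $E_\pi(B)=\int^\oplus E_{\pi_x}(B)$ for Borel $B$.
\end{itemize}
Say that $\pi$ is {\it carried by} $B\subseteq\Prim(G)$ if $E_\pi(B')=1$ for some Borel $B'\subseteq B$.

\begin{lemma}\label{le:carry}
Let $B\subseteq\Prim(G)$ be analytic. Then $\pi=\int^\oplus\pi_x$ is carried by $B$ if and only if almost every $\pi_x$ is.
\end{lemma}
\begin{proof}
Necessity is immediate. Analytic sets are universally measurable, so there are Borel sets $B'\subseteq B\subseteq B''$ with $E_\pi(B')=E_\pi(B'')$. If almost every $\pi_x$ is carried by $B$, then $E_\pi(B'')=1$.
\end{proof}

For a space $X$ with a quasi-invariant measure, $L^2(X)$ denotes the associated quasi-regular representation.

\begin{lemma}\label{le:free}
Let $H$ act continuously, freely and with locally closed orbits on a second-countable locally compact space $X$ with a quasi-invariant $\sigma$-finite measure. Then $L^2(X)$ is a multiple of $\lambda_H$.

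The action is free with locally closed orbits provided every orbit has a point $x$ such that $h_kx\to x$ implies $h_k\to1$.
\end{lemma}
\begin{proof}
An action with locally closed orbits has a Borel transversal $Y$ \cite{eff2}, so $X\cong H\times Y$ as a Borel $H$-space. Convolving the measure with a probability measure equivalent to Haar measure preserves its class, and shows that this is the class of a product of Haar measure with a measure on $Y$.

Under the last condition each orbit map is a homeomorphism from $H$ onto the orbit. The orbit is then locally compact, hence locally closed.
\end{proof}

\section{Chain groups of arbitrary groups}

\subsection{The closure of the identity}

In this subsection $G$ is any locally compact group. Theorem \ref{th:main} needs two lemmas.

\begin{lemma}\label{le:sep}
The representations in $T$ separate the points of $G/Z$.
\end{lemma}
\begin{proof}
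Suppose $g$ acts trivially in all of them. For $\rho\in\wh G$ we have $\supp(\rho\otimes\rho^*)\subseteq T$, so $g$ acts trivially in $\rho\otimes\rho^*$ and $\rho(g)$ is a scalar. By the Gelfand--Raikov theorem $g$ is central.
\end{proof}

The next lemma is an instance of a theorem of Bekka, Lau and Schlichting on invariant subalgebras of Fourier--Stieltjes algebras \cite{bls}. We include a proof.

\begin{lemma}\label{le:bls}
Let $\Pi$ be the sum of all finite tensor products of members of $T$. Then $\lambda_{G/Z}\preceq\Pi$.
\end{lemma}
\begin{proof}
Put $H=G/Z$. Fix $f\in C_c(H)$, a compact set $Q\subseteq H$, and a compact neighborhood $\Omega$ of $1$ containing $(\supp f)^{-1}Q\supp f$.

For $h\ne1$, Lemma \ref{le:sep} gives a normalized positive definite coefficient $\psi$ of a member of $T$ with $\psi(h)\ne1$. Then $|(1+\psi)/2|^2$ is less than $1$ at $h$. Given an open $V\ni1$, a finite product $\phi$ of such functions is less than $1$ on $\Omega\setminus V$. The measures $\phi^n1_\Omega\,dh$, once normalized, concentrate on $V$ as $n\to\infty$.

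We thus obtain a net of non-negative coefficients $\phi_i=\langle\pi(\cdot)\xi_i,\xi_i\rangle$ of a multiple $\pi$ of $\Pi$ such that the $\phi_i1_\Omega\,dh$ are probability measures converging to the point mass at $1$. For $g\in Q$,
\[
\langle\pi(g)\pi(f)\xi_i,\pi(f)\xi_i\rangle
=\int_\Omega\Big(\int_H f(g^{-1}yh)\overline{f(y)}\,dy\Big)\phi_i(h)\,dh.
\]
This converges to $\langle\lambda_H(g)f,f\rangle$ uniformly on $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $\can$ is continuous, it suffices to show that a closed union $F\subseteq\wh G$ of chain classes is the preimage of a closed subset of $\wh Z$.

Let $\pi_F$ be the sum of the members of $F$. We have $\pi_F\otimes\tau\preceq\pi_F$ for $\tau\in T$. Iterating gives $\pi_F\otimes\Pi\preceq\pi_F$, so $\pi_F\otimes\lambda_{G/Z}\preceq\pi_F$ by Lemma \ref{le:bls}. As $F$ is closed, its image in $C(G)$ is stable under multiplication by $[\sigma]$ for every $\sigma\in\supp\lambda_{G/Z}$.

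Let $\rho\in\wh{G/Z}$. Choose $\sigma\in\supp\lambda_{G/Z}$ and $\sigma'\in\supp(\rho\otimes\sigma)$. By absorption $\sigma'\preceq\lambda_{G/Z}$, and also $\sigma^*\preceq\lambda_{G/Z}$. Since $[\rho]=[\sigma'][\sigma^*]$, the image of $F$ is stable under all of $\ker\can$. Hence $F$ is the preimage of a set $S\subseteq\wh Z$.

Finally, if $\chi\in\overline S$ then
\[
\Ind_Z^G\chi\preceq\bigoplus_{s\in S}\Ind_Z^Gs\preceq\pi_F.
\]
Any member of the support of the left side lies in $F$ and has central character $\chi$. So $\chi\in S$.
\end{proof}

\subsection{The degree of the conjugation representation}

For the rest of this section $G$ is second-countable and Hilbert spaces are separable. Chain classes need not be closed, so we extend the grading to reducible representations using spectral measures rather than supports.

\begin{definition}
A representation has {\it degree} $a\in C(G)$ if it is carried by the chain class $a$.
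\end{definition}

A non-zero representation has at most one degree, and degrees pass to subrepresentations. For irreducible $\rho$ and $\sigma$, a representation weakly equivalent to $\rho\otimes\sigma$ has degree $[\rho][\sigma]$, since its whole support lies in that class.

\begin{lemma}\label{le:deg}
\begin{enumerate}[(a)]
\item Chain classes are analytic in $\Prim(G)$. Hence a direct integral has degree $a$ if and only if almost all of its members do.
\item Let $\sigma\ne0$ have degree $b$. Then $\pi$ has degree $a$ if and only if $\pi\otimes\sigma$ has degree $ab$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For open $U$, the set $W_U$ of pairs $(\rho',\rho'')$ such that $\supp(\rho'\otimes\rho'')$ meets $U$ is open, by continuity of the tensor product. The relation $\rho\preceq\rho'\otimes\rho''$ says that $\rho\in U$ implies $(\rho',\rho'')\in W_U$, for all $U$ in a countable base. It is therefore Borel in $\Prim(G)^3$. Passing to contragredients is a homeomorphism.

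Now $[P]=[Q]$ means that in the free abelian group on $\Prim(G)$ the element $P-Q$ is a finite signed sum of defining relators. Fix the number, types and signs of the relators. The equality is then a Borel condition on $P$, $Q$ and the ideals occurring in the relators. So each class is a countable union of projections of Borel sets. The second claim is Lemma \ref{le:carry}.

(b) Decompose $\pi=\int^\oplus\pi_x$ and $\sigma=\int^\oplus\sigma_y$ into irreducibles. For almost every $y$ the representation $\pi_x\otimes\sigma_y$ has degree $[\pi_x]b$. Now apply (a).
\end{proof}

Let $\gamma$ be the representation of $G$ on $L^2(G)$ coming from conjugation (see e.g. \cite{km}). For compact $G$ it is $\bigoplus_\rho\rho\otimes\rho^*$ by the Peter--Weyl theorem. The following substitute holds with no type-I or amenability assumption.

\begin{theorem}\label{th:conj}
The conjugation representation $\gamma$ has degree $1$. Hence so does $\gamma^{\otimes n}=L^2(G^n)$ for every $n$.
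\end{theorem}

The difficulty is that an irreducible representation of $G\times G$ need not be weakly equivalent to an outer tensor product $\rho\boxtimes\sigma$. Absorption gets around this.

\begin{lemma}\label{le:diag}
Let $\beta$ be a representation of $G\times G$ whose restrictions to the two factors have degrees $a$ and $b$. Its restriction to the diagonal has degree $ab$.
\end{lemma}
\begin{proof}
Let $B\subseteq\Prim(G\times G)$ be the set of kernels of the $\rho\boxtimes\sigma$ with $\rho,\sigma\in\wh G$. It is a continuous image of $\Prim(G)^2$, hence analytic. Decompose $\lambda_G=\int^\oplus\lambda_y$ into irreducibles. Then $\lambda_{G\times G}=\iint^\oplus\lambda_y\boxtimes\lambda_z$ is carried by $B$, and by absorption so is $\beta\otimes\lambda_{G\times G}$. By Lemma \ref{le:carry} we can fix $y,z$ such that
\[
\theta:=\beta\otimes(\lambda_y\boxtimes\lambda_z)
\]
is carried by $B$.

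Decompose $\theta=\int^\oplus\theta_t$ into irreducibles, so that $\theta_t\sim\rho_t\boxtimes\sigma_t$ for almost all $t$. The restrictions of $\theta$ to the two factors have degrees $a[\lambda_y]$ and $b[\lambda_z]$. Hence $[\rho_t]=a[\lambda_y]$ and $[\sigma_t]=b[\lambda_z]$ for almost all $t$. For such $t$ the diagonal restriction of $\theta_t$ is weakly equivalent to $\rho_t\otimes\sigma_t$, and so has degree $ab[\lambda_y][\lambda_z]$. The same then holds for the diagonal restriction of $\theta$. Cancel $\lambda_y\otimes\lambda_z$ by Lemma \ref{le:deg}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:conj}]
Let $\lambda$ and $r$ be the left and right regular representations. Then $\gamma$ is the diagonal restriction of $\beta(g,h)=\lambda(g)r(h)$. The modular conjugation $J$ of $L^2(G)$ is antiunitary and satisfies $J\lambda(g)J=r(g)$, and $JzJ=z^*$ for $z$ in the center of $\lambda(G)''$ \cite{haa}. Writing $U^*$ for the set of contragredients of an open $U\subseteq\Prim(G)$, we get
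\begin{equation}\label{eq:J}
E_r(U^*)=JE_\lambda(U)J=E_\lambda(U).
\end{equation}
Decompose $\beta=\int^\oplus\beta_x$ into irreducibles. The restrictions of $\beta_x$ to the two factors are factor representations, so their spectral measures are point masses, say at $P_x$ and $Q_x$. Applying \eqref{eq:J} to a countable base shows that $Q_x$ is the contragredient of $P_x$ for almost all $x$. By Lemma \ref{le:diag} almost every $\beta_x$ has diagonal restriction of degree $1$. Lemma \ref{le:deg} finishes the proof.
\end{proof}

\subsection{A zero-one law}

The following argument is in the spirit of the duality between subgroups and invariant subalgebras of \cite{tt}.

\begin{proposition}\label{pr:01}
Let $\Gamma\le\ker\can$ be a subgroup whose preimage $B\subseteq\Prim(G)$ is analytic. If some non-zero subrepresentation of a multiple of $\lambda_{G/Z}$ is carried by $B$, then $\Gamma=\ker\can$.

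In particular, $G$ is cc-dual if and only if a multiple of $\lambda_{G/Z}$ has a non-zero subrepresentation of degree $1$.
\end{proposition}
\begin{proof}
Write $\lambda=\lambda_{G/Z}$, and let $\cK\subseteq L^2(G/Z)$ be the range of $E_\lambda(B)$. This is the largest subrepresentation carried by $B$, and it is non-zero by hypothesis.

Let $\tau\in T$ and $w\in H_\tau$. Decomposing $\cK$ into irreducibles shows that $\cK\otimes H_\tau$ is carried by $B$. It is therefore mapped into $\cK$ by the bounded intertwiner
\[
\lambda\otimes\tau\to\lambda,\qquad
\xi\otimes v\mapsto\big(g\mapsto\xi(g)\langle v,\tau(g)w\rangle\big).
\]
Since $T=T^*$, it follows that $\cK$ is stable under multiplication by all coefficients of members of $T$ and their complex conjugates. These continuous functions separate points by Lemma \ref{le:sep}, so they generate $L^\infty(G/Z)$ as a von Neumann algebra. Hence $\cK=L^2(X)$ for a measurable $X\subseteq G/Z$. Translation invariance forces $\cK=L^2(G/Z)$.

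Now let $\rho\in\wh{G/Z}$ and decompose $\lambda=\int^\oplus\lambda_y$ into irreducibles. Both $\lambda$ and its multiple $\rho\otimes\lambda$ are carried by $B$. So $[\lambda_y]$ and $[\rho][\lambda_y]$ lie in $\Gamma$ for almost all $y$, and $[\rho]\in\Gamma$.

For the last statement, sufficiency is the case $\Gamma=\{1\}$ and necessity is clear.
\end{proof}

\section{Groups that are not cc-dual}

The first example involves only finite-dimensional representations.

\begin{example}\label{ex:two}
Let $B$ be the group of sequences in $\bZ/4$ with all but finitely many terms even, topologized so that $(2\bZ/4)^{\bN}$ is a compact open subgroup. Let $A=\wh B$ and $G=A\rtimes\{\pm1\}$, with $-1$ acting by inversion.

An irreducible representation of $G$ has dimension at most two, and its $A$-weights are $\pm\chi$ for some $\chi\in B$. Sending it to $\chi+2B$ respects the defining relations, and so gives a morphism $C(G)\to B/2B$.

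The subgroup $2B$ consists of the finitely supported even sequences. Thus $\chi_0=(2,2,\dots)$ lies in $\overline{2B}\setminus2B$. The center of $G$ is $\{a\in A\ |\ 2a=0\}$, which $\overline{2B}$ annihilates. An irreducible representation with weight $\chi_0$ therefore has trivial central character and non-trivial chain class.
\end{example}

The other examples share one obstruction.

\begin{lemma}\label{le:obs}
Let $G=A\rtimes H$, where $A$ and $H$ are second-countable locally compact abelian groups and $H$ acts faithfully. Write $H_\chi$ for the stabilizer of $\chi\in\wh A$. Let $D\le\wh H$ be the subgroup generated algebraically by the annihilators
\[
(H_\chi\cap H_{\chi'})^\perp,\qquad\chi,\chi'\in\wh A.
\]
Then $\ker\can$ surjects onto $\wh H/D$.
\end{lemma}
\begin{proof}
For $\rho\in\wh G$ let $H_\rho\le H$ be the closed subgroup acting by scalars. The spectral measure of $\rho|_A$ is $H$-ergodic, so by second countability its support is an orbit closure $\overline{H\chi}$. As $H$ is abelian, $H_\chi$ fixes this set pointwise. Thus $\rho(H_\chi)$ commutes with $\rho(A)$ as well as with $\rho(H)$, and $H_\chi\le H_\rho$.

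Extend the character by which $H_\rho$ acts to some $\psi_\rho\in\wh H$. This is well defined modulo $H_\rho^\perp\le D$. If $\rho\preceq\rho'\otimes\rho''$, then $H_{\rho'}\cap H_{\rho''}$ acts in $\rho$ by $\psi_{\rho'}\psi_{\rho''}$, so $\psi_\rho\equiv\psi_{\rho'}\psi_{\rho''}$ modulo $D$. Also $\psi_{\rho^*}\equiv\psi_\rho^{-1}$. We obtain a morphism $C(G)\to\wh H/D$.

It sends each character of $H=G/A$ to its own coset. Faithfulness gives $Z\le A$, so the classes of these characters lie in $\ker\can$.
\end{proof}

\begin{example}\label{ex:padic}
Let $G=\bZ_p\rtimes\bZ$, with the generator acting on the $p$-adic integers as multiplication by $1+p$. Every character of $\bZ_p$ has finite orbit, so $D\le\wh\bZ$ consists of roots of unity. Hence $C(G)$ is uncountable, although $Z$ is trivial.
\end{example}

\begin{example}\label{ex:nil}
Let $V=\bigoplus_\bN\bF_2$, and let $H$ be the additive group of $\bN\times\bN$ matrices over $\bF_2$ with finitely many non-zero entries. It acts on $A=V\oplus V$ by $m\cdot(u,v)=(u+mv,v)$. The discrete group $A\rtimes H$ is countable and two-step nilpotent.

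The entrywise pairing identifies $\wh H$ with the group of all $\bN\times\bN$ matrices. If $\eta,\eta'$ are the restrictions of $\chi,\chi'\in\wh A$ to the first summand, then $H_\chi\cap H_{\chi'}=\{m\ |\ \eta m=\eta'm=0\}$. Its annihilator consists of the matrices whose columns lie in the span of $\eta$ and $\eta'$. So all members of $D$ have finite rank, and $D\ne\wh H$.
\end{example}

\begin{example}\label{ex:conn}
Let the vector group
\[
H=\{(m,s,t)\in M_3(\bR)\times\bR^2\ |\ \tr m=s+\sqrt2\,t\}
\]
act on $A=\bR^3\oplus\bR^3\oplus\bC\oplus\bC$ by
\[
(m,s,t)\cdot(u,v,z,w)=(u+mv,\ v,\ e^{2\pi is}z,\ e^{2\pi it}w).
\]
The action is faithful because $\sqrt2$ is irrational. The group $A\rtimes H$ is a connected, simply connected metabelian Lie group.

Let $\chi,\chi'\in\wh A$ be given on the first summand by linear functionals $\eta,\eta'$. Choose a rank-one idempotent $e\in M_3(\bR)$ with range in $\ker\eta\cap\ker\eta'$. Then
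\[
h_1=(e,1,0)\quad\text{and}\quad h_2=(\sqrt2\,e,0,1)
\]
belong to $H_\chi\cap H_{\chi'}$. The element $h_0=h_2-\sqrt2\,h_1=(0,-\sqrt2,1)$ does not depend on $\chi$ and $\chi'$.

Write the characters of $H$ as $e^{2\pi i\ell}$ with $\ell$ linear. If such a character annihilates $H_\chi\cap H_{\chi'}$, then $\ell(h_1),\ell(h_2)\in\bZ$, and so $\ell(h_0)\in\bZ+\sqrt2\,\bZ$. Thus $\ell\mapsto\ell(h_0)$ maps $\wh H/D$, and with it $\ker\can$, onto $\bR/(\bZ+\sqrt2\,\bZ)$.
\end{example}

\section{Duality for various classes of groups}

\subsection{Compact-by-abelian groups}

Suppose $G$ has a closed abelian normal subgroup $A$ with $K=G/A$ compact. Enlarging $A$, we assume it maximal among abelian normal subgroups. Write $\wh A$ additively, and let $[\wh A,G]$ be the subgroup generated algebraically by the elements $g\chi-\chi$.

\begin{theorem}\label{th:cba}
There is a group isomorphism $C(G)\cong\wh A/[\wh A,G]$ under which $\can$ is restriction to $Z$. Consequently $G$ is cc-dual if and only if $[\wh A,G]$ is closed in $\wh A$.
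\end{theorem}

This quotient already appears in the proof of \cite[Theorem 3.2]{chi}. That proof identifies it with $\wh Z$, which is correct only when $[\wh A,G]$ is closed. We use \cite[Lemma 3.4]{chi}, which is unaffected: for maximal $A$, every $\tau\in\wh K$ has $[\tau]=1$ in $C(G)$.

\begin{proof}
The invariant functions in $C_0(\wh A)$ separate the orbits, which are compact, and act as scalars in any $\rho\in\wh G$. So $\supp(\rho|_A)$ is a single orbit $G\chi$; we say that $\rho$ {\it lies over} $\chi$. A sum of two orbits is compact, hence closed. It follows that $[\rho]\mapsto\chi$ defines a morphism $q:C(G)\to\wh A/[\wh A,G]$.

Since $K$ is compact, $C^*(G)$ acts in $I(\chi):=\Ind_A^G\chi$ by compact operators. Hence $I(\chi)$ is a sum of irreducibles, and its support is the discrete set of those summands. If $\rho$ lies over $\chi$ then
\[
\rho\otimes\lambda_K\cong\Ind_A^G(\rho|_A)\sim I(\chi).
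\]
So $\rho$ is a summand of $I(\chi)$, and every other summand is weakly contained in $\rho\otimes\tau$ for some $\tau\in\wh K$. Therefore $j(\chi):=[\rho]$ is a well-defined $G$-invariant surjection $\wh A\to C(G)$. It induces an inverse to $q$ once we know that it is a morphism.

For $i=1,2$ take an irreducible $\rho_i\le I(\chi_i)$. Its space contains a continuous function $\xi_i$ on $G$ with $\xi_i(1)\ne0$, as one sees by convolving and translating. For $k\in G$, the function $\eta_k(x)=\xi_1(x)\xi_2(xk)$ is a vector in $I(\chi_1+k\chi_2)$. Its coefficient $\phi_k(g)=\langle g\eta_k,\eta_k\rangle$ is a continuous function of $(kA,g)\in K\times G$.

Let $V$ be an open neighborhood of $1$ in $K$. Multiplication by $1_V(x^{-1}yA)$ commutes with $G$ on $I(\chi_1)\otimes I(\chi_2)$, and sends $\xi_1\otimes\xi_2$ to a vector with coefficient $\int_V\phi_k\,dk$. This function is therefore a coefficient of $\rho_1\otimes\rho_2$. Divide by the measure of $V$ and let $V$ shrink. We find that the subrepresentation of $I(\chi_1+\chi_2)$ generated by $\eta_1\ne0$ is weakly contained in $\rho_1\otimes\rho_2$. Hence $j(\chi_1+\chi_2)=j(\chi_1)j(\chi_2)$.

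Finally, $Z=A^G$ by maximality, and the annihilator of $A^G$ is the closure of $[\wh A,G]$.
\end{proof}

\subsection{Algebraic groups}

\begin{theorem}\label{th:alg}
Let $\mathbf G$ be a linear algebraic group over a local field $k$. Then $G=\mathbf G(k)$ is cc-dual.
\end{theorem}
\begin{proof}
Embed $G$ in $GL_N(k)$, let $R\subseteq M_N(k)$ be its linear span, and put $n=\dim R$. The tuples in $G^n$ that are bases of $R$ form a non-empty open set $X$, on which $G/Z$ acts freely by conjugation.

Orbits of $\mathbf G(k)$ on the $k$-points of a $\mathbf G$-variety are locally closed (\cite{bz}; see \cite[Proposition 2.2]{bdl}). So $L^2(X)$ is a multiple of $\lambda_{G/Z}$ by Lemma \ref{le:free}. It has degree $1$ by Theorem \ref{th:conj}, and Proposition \ref{pr:01} applies.
\end{proof}

\subsection{Lie groups}

Let $G$ be a second-countable Lie group, with identity component $G_0$ and Lie algebra $\fg$ of dimension $d\ge0$. We give $\Aut(G)$ its usual Polish topology, that of uniform convergence of automorphisms and their inverses on compact sets.

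\begin{theorem}\label{th:lie}
If $\Inn(G)$ is closed in $\Aut(G)$, then $G$ is cc-dual.
\end{theorem}

For connected $G$ the hypothesis says that $\Ad(G)$ is closed in $GL(\fg)$. This holds whenever $\ad\fg$ is algebraic, and so for nilpotent, semisimple and, more generally, perfect $\fg$. For discrete $G$ it says that $Z$ is the centralizer of a finite set, which holds for finitely generated groups and for countable linear groups. Examples \ref{ex:nil} and \ref{ex:conn} show that it cannot be omitted in either case.

The conjugation action on $G^n$ may have badly behaved orbits here, and we first modify it by a Fourier transform. Let $\fz$ be the center of $\fg$ and $\Lambda=\ker(\exp|_\fz)$, a discrete $\Ad(G)$-invariant subgroup. The dual of $W=\fg/\Lambda$ is
\[
\wh W=\{f\in\fg^*\ |\ f(\Lambda)\subseteq\bZ\},
\]
which spans $\fg^*$. So the bases of $\fg^*$ lying in $\wh W^d$ form a non-empty, open, $G$-invariant subset $\Phi$. We equip it with the Haar measure of $\wh W^d$. (If $d=0$ it is a point.)

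\begin{lemma}\label{le:frames}
$L^2(\Phi)$ has a non-zero subrepresentation $\sigma$ of degree $1$.
\end{lemma}
\begin{proof}
Let $\fu\subseteq\fg$ consist of those $X$ for which all eigenvalues of $\ad X$ have imaginary part in $(-\pi,\pi)$. It is open and invariant under $\Ad(G)$ and under translation by $\fz$, and $\exp$ is a local diffeomorphism on it.

If $X,Y\in\fu$ and $\exp X=\exp Y$, then $\ad X=\ad Y$ by uniqueness of the principal matrix logarithm. Thus $X-Y\in\fz$, and then $X-Y\in\Lambda$. So $\exp$ identifies $\fu/\Lambda$ equivariantly with an open subset of $G$, and $L^2((\fu/\Lambda)^d)$ has degree $1$ by Theorem \ref{th:conj}.

The Fourier transform followed by restriction is an intertwiner
\[
L^2((\fu/\Lambda)^d)\subseteq L^2(W^d)\cong L^2(\wh W^d)\to L^2(\Phi).
\]
It is non-zero, because the transform of a non-negative bump function concentrated near $0$ does not vanish near a prescribed point of $\Phi$. Take for $\sigma$ the closure of its range.
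\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lie}]
By the open mapping theorem for Polish groups, $G/Z\to\Inn(G)$ is a homeomorphism. Choose a compact neighborhood $\Omega$ of $1$ in the Lie group $G/Z$ that contains no non-trivial subgroup. There is then a compact $Q\subseteq G$ such that $gZ\in\Omega$ whenever conjugation by $g$ and by $g^{-1}$ is sufficiently close to the identity on $Q$. In particular the centralizer of $Q$ is $Z$.

Cover $Q$ by components $s_1G_0,\dots,s_mG_0$, and let $X\subseteq G^m$ be the union of the conjugates of $\prod_is_iG_0$. This is an open invariant set. We verify the last condition of Lemma \ref{le:free} for the action of $G/Z$ on $\Phi\times X$.

Every orbit contains a point $p=(f,x_1,\dots,x_m)$ with $x_i\in s_iG_0$. Suppose $g_kp\to p$. As $f$ is a basis, $\Ad(g_k)\to1$. So conjugation by $g_k^{\pm1}$ tends to the identity uniformly on compact subsets of $G_0$. Moreover $g_kx_ig_k^{-1}=x_iu_{ik}$ with $u_{ik}\to1$, whence
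\[
g_k^{-1}x_ig_k=x_i\,g_k^{-1}u_{ik}^{-1}g_k\to x_i.
\]
Thus conjugation by $g_k^{\pm1}$ tends to the identity uniformly on $Q$. Eventually $g_kZ\in\Omega$, and every limit point centralizes $Q$. Hence $g_k\to1$ in $G/Z$.

It follows that $L^2(\Phi\times X)$ is a multiple of $\lambda_{G/Z}$. Its non-zero subrepresentation $\sigma\otimes L^2(X)$ has degree $1$, by Lemma \ref{le:frames} and Theorem \ref{th:conj}. Apply Proposition \ref{pr:01}.
\end{proof}

Without the closedness hypothesis, the same method gives the following.

\begin{proposition}\label{pr:char}
If $G$ is a connected Lie group, every element of $\ker\can$ is the class of a one-dimensional representation of $G/Z$.
\end{proposition}
\begin{proof}
The derived algebra of a linear Lie algebra is algebraic (Chevalley), so $\Ad([G,G])$ is closed in $GL(\fg)$. Its preimage $N=[G,G]Z$ is therefore closed, and $\Ad$ embeds $N/Z$ topologically. Put $V=G/N$, an abelian group.

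Suppose $\Ad(g_k)\to1$ and $g_kN\to1$. Write $g_k=u_kn_k$ with $u_k\to1$ and $n_k\in N$. Then $\Ad(n_k)\to1$, so $g_k\to1$ in $G/Z$. By Lemma \ref{le:free}, $L^2(\Phi\times V)$ is a multiple of $\lambda_{G/Z}$.

It contains $\sigma\otimes\lambda_V=\int^\oplus_{\wh V}\sigma\otimes\chi\,d\chi$, which is carried by the preimage of $\Gamma=\{[\chi]\ |\ \chi\in\wh V\}$. That preimage is analytic, being the image of the product of the trivial class and $\wh V$ under tensoring. Proposition \ref{pr:01} gives $\Gamma=\ker\can$.
\end{proof}

\section{Arbitrary countable discrete groups}

Let $G$ be countable and discrete, and let $\Delta\ge Z$ be the subgroup of elements with finite conjugacy class. The group $G/Z$ acts on $G^n$ by simultaneous conjugation.

\begin{theorem}\label{th:disc}
The following are equivalent:
\begin{enumerate}[(a)]
\item $G$ is cc-dual;
\item $\bC[G^n]$ is a faithful $\bC[\Delta/Z]$-module for some $n\ge1$;
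\item $\bC[G^n]$ is a faithful $\bC[G/Z]$-module for some $n\ge1$.
\end{enumerate}
\end{theorem}

For instance, (b) holds if some finite subset of $G$ has centralizer $Z$ in $\Delta$. This covers icc groups and finitely generated groups at once.

The proof passes through a description of the trivial class in terms of finite-dimensional representations of subgroups of $\Delta$.

\begin{lemma}\label{le:fc}
Every $\tau\in\wh{G/\Delta}$ has $[\tau]=1$ in $C(G)$.
\end{lemma}
\begin{proof}
Write $\lambda=\lambda_G$. By absorption, $\lambda(g)\mapsto\lambda(g)\otimes\tau(g)$ extends to a normal morphism on $\lambda(G)''$, which takes $E_\lambda$ to $E_{\lambda\otimes\tau}$. On $\lambda(\Delta)''$ it is $x\mapsto x\otimes1$. That subalgebra contains the center of $\lambda(G)''$, since the Fourier coefficients of a central element form a square-summable class function. So $E_{\lambda\otimes\tau}=E_\lambda\otimes1$.

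Decompose $\lambda=\int^\oplus\lambda_y$ into irreducibles and test this equality on a countable base. For almost every $y$ the spectral measure of $\lambda_y\otimes\tau$ is the point mass at $\ker\lambda_y$. Hence $[\lambda_y][\tau]=[\lambda_y]$.
\end{proof}

Write $\Delta$ as an increasing union of finitely generated subgroups $N_k\trianglelefteq G$. Each has centralizer of finite index in $G$. So $G$ acts on $N_k$ through a finite group, $N_k$ has center of finite index, and the members of $\wh{N_k}$ have bounded finite dimension. For $F,F'\subseteq\wh{N_k}$, let $FF'$ be the set of irreducible constituents of the $\sigma\otimes\sigma'$ with $\sigma\in F$ and $\sigma'\in F'$.

The fixed-point algebra $\cZ_k=C^*(N_k)^G$ is central in $C^*(G)$. Its spectrum $Y_k$ is the set of $G$-orbits in $\wh{N_k}$. Indeed, every character of $\cZ_k$ comes from an irreducible representation by extension of pure states, and distinct orbits are told apart by linear independence of characters. Let $\cZ$ be the closure of $\bigcup_k\cZ_k$, with compact spectrum
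\[
Y=\varprojlim Y_k.
\]
A point $y\in Y$ is a compatible sequence of finite orbits $y_k\subseteq\wh{N_k}$. We write $y^*$ for the contragredient sequence and $1$ for the trivial one.

For $x\in\Delta$, let $\phi_y(x)$ be the value of $y$ on the average of the $G$-conjugacy class of $x$. It is continuous in $y$. On $N_k$, the function $\phi_y$ is the average of the normalized characters of the members of $y_k$. Finally, put
\[
y'*y''=\{y\in Y\ |\ y_k\subseteq y'_ky''_k\text{ for all }k\}.
\]
Each $\rho\in\wh G$ restricts on $\cZ$ to a character $y(\rho)\in Y$.

\begin{lemma}\label{le:Y}
\begin{enumerate}[(a)]
\item The map $\rho\mapsto y(\rho)$ is onto, and $[\rho]$ depends only on $y=y(\rho)$; call it $[y]$. The set $y'*y''$ is non-empty, and its members have class $[y'][y'']$.
\item For each $k$, the relation $y_k\subseteq y'_ky''_k$ is closed in $Y_k^3$.
\item For $w\in Y$ and open $U\subseteq Y$, the set of $y$ such that $y*w$ meets $U$ is open.
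\end{enumerate}
\end{lemma}

Parts (b) and (c) reflect the hypergroup structure on such spaces of characters \cite{hhl}; we give direct arguments.

\begin{proof}
(a) For a representation $\pi$ of $G$, let $\spec\pi\subseteq Y$ be the spectrum of $\pi(\cZ)$. Extension of pure states shows that $\spec\pi=\{y(\rho)\ |\ \rho\in\supp\pi\}$, and that its image in $Y_k$ is the set of orbits making up $\supp(\pi|_{N_k})$. Surjectivity follows. A closed subset of $Y$ is determined by its images in the $Y_k$, so also
\[
\spec(\rho'\otimes\rho'')=y(\rho')*y(\rho'').
\]
If $y(\rho)=y(\rho')$, then $1\in\spec(\rho'\otimes\rho^*)$. Some irreducible $\tau\preceq\rho'\otimes\rho^*$ is then trivial on $\Delta$, and $[\rho]=[\rho']$ by Lemma \ref{le:fc}. The displayed equality gives the remaining claims.

(b) On $N_k$, the product $\phi_{y'}\phi_{y''}$ is a convex combination of the $\phi_y$ with $y_k\subseteq y'_ky''_k$. Dimensions and orbit sizes are bounded, so all the weights are at least some $c_k>0$ depending only on $k$. The relation therefore holds exactly when $\phi_{y'}\phi_{y''}-c_k\phi_y$ is positive definite on $N_k$. This is a closed condition.

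(c) The positive definite function $\phi_y\phi_w$ gives a state on $\cZ$, that is, a probability measure on $Y$. It depends weak$^*$-continuously on $y$. By the expansion in (b), its support is $y*w$. The measure of an open set is weak$^*$ lower semicontinuous, and the claim follows.
\end{proof}

Now define
\[
S_k=\bigcup_{y\in Y}y_ky_k^*\subseteq\wh{N_k},\qquad
\Sigma_n=\{y\in Y\ |\ y_k\subseteq S_k^n\text{ for all }k\}.
\]
By Lemma \ref{le:Y}(b) and compactness, the orbits in $S_k^n$ form a closed subset of $Y_k$. So $S_k^n$ is closed in $\wh{N_k}$, and the $\Sigma_n$ are an increasing sequence of closed subsets of the compact set
\[
Y^0=\{y\in Y\ |\ \phi_y|_Z=1\}=\{y(\rho)\ |\ \rho\in\wh{G/Z}\}.
\]

\begin{proposition}\label{pr:width}
We have $[y]=1$ if and only if $y\in\Sigma_n$ for some $n$. The group $G$ is cc-dual if and only if $Y^0=\Sigma_n$ for some $n$.
\end{proposition}
\begin{proof}
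Let $y\in\Sigma_n$. For each $k$ consider the tuples $(u_1,\dots,u_{2n},v_0,\dots,v_{2n})$ of points of $Y$ such that
\[
u_{2j}=u_{2j-1}^*,\qquad v_0=1,\qquad v_{2n}=y,\qquad (v_i)_k\subseteq(v_{i-1})_k(u_i)_k
\]
for $1\le j\le n$ and $1\le i\le2n$. They form a non-empty closed set. These sets decrease with $k$, as one sees by restricting from $N_{k+1}$ to $N_k$. For a tuple in their intersection, Lemma \ref{le:Y}(a) gives $[y]=\prod_i[u_i]=1$.

For the converse, consider the commutative monoid of sequences $F=(F_k)$ of non-empty sets $F_k\subseteq\wh{N_k}$, with termwise products and inclusions. It contains $Y$ and $S=(S_k)$. Define a congruence by
\[
F\approx F'\iff F\subseteq F'S^n\text{ and }F'\subseteq FS^n\text{ for some }n.
\]
Since $1\subseteq yy^*\subseteq S$, we have $yy^*\approx1$. If $y\subseteq y'y''$, then
\[
y'y''\subseteq y'y''y^*y\subseteq y'y''(y')^*(y'')^*y\subseteq S^2y,
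\]
so $y\approx y'y''$. Hence $\rho\mapsto y(\rho)$ induces a morphism from $C(G)$ to the group of units of the quotient monoid. If $[y]=1$ then $y\approx1$, so $y$ lies in some $\Sigma_n$.

Thus $G$ is cc-dual if and only if $Y^0=\bigcup_n\Sigma_n$. Suppose this holds. By Baire's theorem some $\Sigma_n$ contains a non-empty open subset $U$ of $Y^0$. Given $y\in Y^0$, choose $u\in U$ and $w\in u*y^*$. Then $w\in Y^0$, so $w\in\Sigma_m$ for some $m$. Frobenius reciprocity in each $N_k$ gives $u\in y*w$.

By Lemma \ref{le:Y}(c), for all $y'\in Y^0$ near $y$ the set $y'*w\subseteq Y^0$ contains some $u'\in U$. Then $y'\in u'*w^*\subseteq\Sigma_{n+m}$. Compactness of $Y^0$ now gives a single exponent.
\end{proof}

It remains to express this in terms of group algebras. Put $M_k=N_k/(N_k\cap Z)$, so that $S_k^n\subseteq\wh{M_k}$.

\begin{lemma}\label{le:faith}
$S_k^n=\wh{M_k}$ if and only if $\bC[G^n]$ is a faithful $\bC[M_k]$-module.
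\end{lemma}
\begin{proof}
Drop the index $k$. For $g\in G$, the conjugation representation of $N$ on $\ell^2(Ng)$ is the pullback of the two-sided regular representation of $N\times N$ along $x\mapsto(x,gxg^{-1})$. The Plancherel measure of the virtually abelian group $N$ has full support, so the two-sided regular representation is weakly equivalent to $\bigoplus_{\sigma\in\wh N}\sigma\boxtimes\sigma^*$. Hence $\gamma|_N$ is weakly equivalent to the sum of the members of $S$. As $S^n$ is closed,
\[
\supp(\ell^2(G^n)|_N)=S^n.
\]
If this is all of $\wh M$, then $\bC[M]$ acts faithfully.

Suppose instead that $\sigma\in\wh M\setminus S^n$. Since $G$ acts on $N$ through a finite group, only finitely many subgroups $L\le M$ occur as stabilizers of points of $G^n$. The group $M$ is finitely generated with center of finite index, so its torsion elements form a finite normal subgroup $M_0$ \cite[Chapter 4]{pas1}. Let $e\in\bC[M_0]$ be the sum of the primitive central idempotents belonging to the constituents of $\sigma|_{M_0}$. It is non-zero and central in $\bC[M]$.
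\begin{itemize}
\item If $L$ is finite, with averaging idempotent $p_L$, then $\ell^2(M/L)\cong\ell^2(M)p_L$. By amenability its kernel is $\{a\ |\ aC^*(M)p_L=0\}$, so it weakly contains every irreducible representation in which $p_L\ne0$. Hence $\sigma(p_L)=0$ and $ep_L=0$. So $e$ annihilates $\bC[M/L]$.
\item If $L$ is infinite, it contains an element $z_L$ of infinite order that is central in $M$. Then $1-z_L$ annihilates $\bC[M/L]$ and is not a zero divisor.
\end{itemize}
The non-zero element $e\prod_{L\text{ infinite}}(1-z_L)$ therefore annihilates $\bC[G^n]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:disc}]
{\bf (a) $\Leftrightarrow$ (b).} Since $C^*(M_k)\subseteq C^*(G/Z)$, the image of $Y^0$ in $Y_k$ consists of all orbits in $\wh{M_k}$. So $Y^0=\Sigma_n$ if and only if $S_k^n=\wh{M_k}$ for all $k$. Apply Proposition \ref{pr:width} and Lemma \ref{le:faith}, noting that $\Delta/Z=\bigcup_kM_k$.

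{\bf (b) $\Leftrightarrow$ (c).} Clearly (c) implies (b). The converse is the $\Delta$-method, which Passman \cite{pas2} applied to the case $n=1$. Suppose the annihilator of $\bC[G^n]$ in $\bC[G/Z]$ is non-zero. Being an ideal, it contains an element $a+b$ with $a\ne0$ supported in $\Delta/Z$ and $b$ supported outside $\Delta/Z$. We claim that $a$ also annihilates $\bC[G^n]$.

Otherwise choose $x\in G^n$ and a point $w\in G^n$ in the support of $a\cdot x$. Let $C\le G$ be the centralizer of a set of lifts of the support of $a$; it has finite index. Let $c\in C$ act on $G^n$ by left multiplication in the first coordinate. Then
\[
c(a\cdot x)=a\cdot(cx)=-b\cdot(cx).
\]
So $cw_1=gcx_1g^{-1}$ for some $g$ in a fixed finite set of lifts of the support of $b$. Equivalently $c^{-1}gc=w_1gx_1^{-1}$, which confines $c$ to one coset of the centralizer of $g$. These centralizers have infinite index. Thus $C$, and hence $G$, is covered by finitely many cosets of subgroups of infinite index. This contradicts B.~H.~Neumann's lemma \cite[Chapter 4]{pas1}.
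\end{proof}

\end{document}
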